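# The cut-off profile of Brownian motions on symmetric spaces of compact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méliot proved that the Brownian motions on the classical compact symmetric spaces have a cut-off in total variation. We replace his two polynomial bounds by asymptotic equivalents, and obtain:

1. the total variation profile, for all irreducible symmetric spaces of compact type of large dimension; on the classical spaces it is an error function when the rank tends to infinity, and it is given by a matrix Bessel function when the rank is fixed;
2. the exact rates on both sides of the cut-off, the distance being stretched-exponentially close to $1$ before it;
3. the profiles in every $L^p$, and a Gumbel profile in separation, previously known in rank one.

The proofs combine a count of symmetric tensors, Hamilton's matrix Harnack inequality, and a death process on partitions.

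## 1. Introduction

### 1.1. Cut-offs and profiles

Bayer and Diaconis [BD] showed that the distance to uniformity of a deck of cards falls abruptly after $\frac32\log_2n$ riffle shuffles. They also computed the limiting shape of the fall, called the *cut-off profile*. Profiles are known for the hypercube [DGM], for random transpositions [Tey] and for several other chains [NO]. They are also known for Brownian motions on some compact quantum groups [FTW, Del]. This paper treats the classical compact Lie groups and symmetric spaces.

### 1.2. The spaces and their Brownian motions

We keep the conventions of [Mél]. The Lie algebras of $\mathrm{SO}(n)$, $\mathrm{SU}(n)$ and $\mathrm{USp}(n)$ carry the scalar product $\frac{\beta n}{2}\Re\operatorname{tr}(Y^*Y')$, with $\beta=1,2,4$. The quotients $X=G/K$ carry the induced metrics. A group $K$ is viewed as $(K\times K)/K$. For the Grassmannians $\mathrm{Gr}(n,q,\Bbbk)$ we assume $q\le n/2$, and the real ones may be oriented or not.

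The Brownian motion $(x_t)$ has generator $\Delta/2$ and starts from the base point $o$. Its law is $\mu_t=p_t\eta$, where $\eta$ is the invariant probability measure, and its semigroup is $P_t$. We write $r$ for the rank of $X$. Thus $r=q$ for Grassmannians, $r\asymp n$ otherwise, and $\dim X\asymp nr$.

Let $\phi$ be the zonal spherical function of the weight $\omega_1$ in the table below, with $\phi(o)=1$. On a group it is the normalized trace. It satisfies $\Delta\phi=-b\phi$. The translates of $\Re\phi$ span a real vector space $\mathcal E$ of dimension $D$.

| $X$ | $\omega_i$ | $D$ | $b$ |
|---|---|---|---|
| $\mathrm{SO}(n)$, $\mathrm{Spin}(n)$ | $(1^i)$ | $n^2$ | $1-1/n$ |
| $\mathrm{SU}(n)$ | $(1^i)$ | $2n^2$ | $1-1/n^2$ |
| $\mathrm{USp}(n)$ | $(1^i)$ | $4n^2$ | $1+1/(2n)$ |
| $\mathrm{Gr}(n,q,\mathbb R)$ | $(2^i)$ | $(n-1)(n+2)/2$ | $2$ |
| $\mathrm{Gr}(n,q,\mathbb C)$ | $(1^i,0,\dots,0,(-1)^i)$ | $n^2-1$ | $2$ |
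| $\mathrm{Gr}(n,q,\mathbb H)$ | $(1^{2i})$ | $(n-1)(2n+1)$ | $2$ |
| $\mathrm{SO}(2n)/\mathrm U(n)$ | $(1^{2i})$ | $n(2n-1)$ | $2-2/n$ |
| $\mathrm{SU}(n)/\mathrm{SO}(n)$ | $(2^i)$ | $n(n+1)$ | $2(n-1)(n+2)/n^2$ |
| $\mathrm{SU}(2n)/\mathrm{USp}(n)$ | $(1^{2i})$ | $2n(2n-1)$ | $(n-1)(2n+1)/n^2$ |
| $\mathrm{USp}(n)/\mathrm U(n)$ | $(2^i)$ | $n(2n+1)$ | $2+2/n$ |

We set
$$\Omega=\sqrt D\,\Re\phi,\qquad \theta=\theta(t)=\sqrt D\,e^{-bt/2}.$$
Then $\Omega$ has mean $0$ and variance $1$ under $\eta$, and mean $\theta$ under $\mu_t$.

All asymptotic statements concern sequences of spaces and of times $t=t_n$, with $n\to\infty$. The parameter $q$ may depend on $n$. The letters $c,C$ denote positive constants independent of $n$, and $\mathrm{Ent}$ denotes relative entropy.

### 1.3. Known results

Put $\alpha=2$ for groups and $\alpha=1$ otherwise. Building on work of Saloff-Coste [SC] and Chen and Saloff-Coste [CSC], Méliot [Mél] proved that $d_{\rm TV}(\mu_t,\eta)$ is

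- at least $1-Cn^{-\gamma_b\varepsilon}$ at time $\alpha(1-\varepsilon)\log n$, for $\varepsilon<1/4$;
- at most $Cn^{-\gamma_a\varepsilon/4}$ at time $\alpha(1+\varepsilon)\log n$,

with explicit $\gamma_a,\gamma_b$. He predicted the order $n^{-2\varepsilon}$ for the squared $L^2$ distance on groups, and left open the $L^p$ cut-off time for $2<p<\infty$.

The curvature criteria of Salez [Sal] and of Pedrotti and Salez [PS] show that the window has bounded width. They do not identify a profile. In separation, the cut-off was proved for spheres and projective spaces in [ACM, BC], and Coulibaly-Pasquier [CP] found a Gumbel profile for these rank-one spaces. We know of no earlier profile in higher rank.

### 1.4. Statement of the main results

**Theorem 1.** *Suppose that $r\to\infty$ and $\theta/r\to0$. Then*
$$\log\bigl(1-d_{\rm TV}(\mu_t,\eta)\bigr)\sim\log\operatorname{erfc}\Bigl(\frac{\theta}{2\sqrt2}\Bigr),\qquad \mathrm{Ent}(\mu_t|\eta)\sim\frac{\theta^2}2 .$$
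*More precisely:*

*(a) If $\theta\to0$, then $d_{\rm TV}(\mu_t,\eta)\sim\theta/\sqrt{2\pi}$.*

*(b) If $\theta\to\theta_0\in(0,\infty)$, then $d_{\rm TV}(\mu_t,\eta)\to\operatorname{erf}(\theta_0/2\sqrt2)$. Moreover $p_t-e^{\theta\Omega-\theta^2/2}\to0$ in $\eta$-probability, and for every $p\in[1,\infty)$,*
$$\|p_t-1\|_p\to\|e^{\theta_0Z-\theta_0^2/2}-1\|_p,\qquad Z\sim\mathcal N(0,1).$$

*(c) If $\theta\to\infty$, then $1-d_{\rm TV}(\mu_t,\eta)=\exp\bigl(-(1+o(1))\,\theta^2/8\bigr)$.*

For groups and spaces of structures, the hypothesis only says that $t\to\infty$. With $a=\lim\sqrt D/n$, Méliot's bounds become
$$d_{\rm TV}\sim\frac{a\,n^{-\varepsilon}}{\sqrt{2\pi}}\quad\text{at }t=\alpha(1+\varepsilon)\log n,\qquad 1-d_{\rm TV}=e^{-(a^2/8+o(1))\,n^{2\varepsilon}}\quad\text{at }t=\alpha(1-\varepsilon)\log n,$$
for all $\varepsilon>0$ and all $\varepsilon\in(0,1)$ respectively. The $L^p$ cut-off time is $\alpha\log n$ for every finite $p$.

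Grassmannians of small rank behave differently. Let $H$ be $\mathrm{SO}(q)$, $\mathrm O(q)$, $\mathrm U(q)$ or $\mathrm{USp}(q)$ in the oriented real, non-oriented real, complex and quaternionic cases. Let $\mathbf Z$ be a $q\times q$ matrix over $\Bbbk$ whose $\beta q^2$ real coordinates are independent standard Gaussians. Put
$$\sigma^2=\beta ne^{-t},\qquad \Psi_\sigma(\mathbf Z)=e^{-q\sigma^2/2}\int_He^{\sigma\Re\operatorname{tr}(h^*\mathbf Z)}\,dh .$$

**Theorem 2.** *Let $X=\mathrm{Gr}(n,q,\Bbbk)$.*

*(a) If $q$ is fixed and $\sigma\to\sigma_0\in(0,\infty)$, then $\|p_t-1\|_p\to\|\Psi_{\sigma_0}(\mathbf Z)-1\|_p$ for every $p\in[1,\infty)$. In particular $d_{\rm TV}(\mu_t,\eta)\to\frac12\mathbb E|\Psi_{\sigma_0}(\mathbf Z)-1|$.*

*(b) If $t\to\infty$ and $\theta/q\to\infty$, with $q$ bounded or not, then $1-d_{\rm TV}(\mu_t,\eta)=\exp\bigl(-(1+o(1))\,q\sigma^2/8\bigr)$.*

Since $q\sigma^2\asymp q\theta$, part (b) shows that the condition $\theta=o(r)$ cannot be dropped from Theorem 1.

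Every irreducible symmetric space of compact type of large dimension is a quotient $X/\Gamma$, where $X$ is a simply connected space of our list and $\Gamma$ is a subgroup of the finite group $N_G(K)/K$. In bounded rank these are the Grassmannians of Theorem 2. In general $\Gamma$ multiplies $\phi$ by roots of unity, which form a cyclic group of some order $\ell$.

**Corollary 3.** *Suppose that $r\to\infty$, that $\theta\to\theta_0\in(0,\infty)$ and that $\ell$ is constant. The total variation distance to equilibrium on $X/\Gamma$ tends to*
$$\frac12\,\mathbb E\Bigl|\frac1\ell\sum_{z^\ell=1}e^{\theta_0\Re(zZ)-\theta_0^2/2}-1\Bigr|,$$
*where $Z$ is a standard Gaussian vector of $\mathbb R^2=\mathbb C$. If $\ell\to\infty$, the average is taken over the unit circle.*

Finally, put $\chi=q/(n-q)$ for Grassmannians and $\chi=1$ otherwise.

**Theorem 4.** *Let $s\in(0,\infty)$.*

*(a) If $r\to\infty$ and $De^{-bt/2}\to s$, then $\sup_X|p_t-e^{s\Re\phi}|\to0$. In particular $\|p_t-1\|_\infty\to e^s-1$.*

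*(b) Take the real Grassmannians non-oriented. In every family and for every $q=q(n)$, if $\chi De^{-bt/2}\to s$, then the separation distance $1-\min p_t$ tends to $1-e^{-s}$.*

The separation cut-off thus occurs at $4\log n$ on groups, at $2\log n$ on spaces of structures, and at $\log(nq)$ on Grassmannians. For $q=1$ we recover the result of [CP] on projective spaces.

We do not determine the exponential rate of $1-d_{\rm TV}$ when $\theta\asymp r\to\infty$ or when $t$ is bounded. We also do not treat separation on oriented real Grassmannians with $q=o(n)$.

### 1.5. Organization of the paper

Section 2 bounds $\|p_t\|_2$, and Section 3 studies $\Omega$. Section 4 deduces the profiles. Section 5 deals with times before the cut-off, and Section 6 proves Theorem 4.

## 2. Fourier expansion and growth of the dimensions

Denote by $V_\lambda\subset L^2(X)$ the irreducible component with spherical weight $\lambda$, by $D_\lambda$ its dimension, and by $B_\lambda=\langle\lambda+2\rho,\lambda\rangle$ its eigenvalue for $-\Delta$. On a group, $D_\lambda$ is the square of the usual dimension. We study
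$$S(t)=\|p_t\|_2^2=\sum_\lambda D_\lambda e^{-tB_\lambda}.$$

### 2.1. Spherical weights

Let $N\in\{n,2n\}$ be the size of the complex matrices defining $X$. By the Cartan–Helgason theorem (see [Hel], [GW] and the lists in [Mél, §2.3]), every spherical weight is a sum of the following generators.

- The *columns* $\omega_i$, $i\le r$. For $\mathrm{SU}(n)$, $\mathrm{SU}(n)/\mathrm{SO}(n)$ and $\mathrm{SU}(2n)/\mathrm{USp}(n)$, we list them as the $\omega_i$ with $i\le n/2$ and their duals.
- The weight $(1^q)$, for oriented real Grassmannians.
- The spin weights, for $\mathrm{Spin}(n)$.
- For even orthogonal groups, possibly the above weights with the sign of the last coordinate changed. This does not affect $D_\lambda$ or $B_\lambda$.

The Casimir formulas give $B_{\omega_i}=ib\,(1-\frac{i-1}M)$. Here $M=2n+1$ for $\mathrm{USp}(n)$, $M=2n+2$ for $\mathrm{USp}(n)/\mathrm U(n)$, $M=n$ for Grassmannians, and $M=n-1$ otherwise. Moreover $V_{\omega_i}$ embeds in a tensor product of two copies of $\Lambda^i\mathbb C^N$ or its dual. Hence
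$$B_{\omega_i}\ge ib\max\Bigl(\frac12,1-\frac in\Bigr),\qquad D_{\omega_i}\le\binom Ni^2.\tag{2.1}$$
The weight $(1^q)$ has $B_\lambda=q(1-q/n)$ and $D_\lambda\le\binom nq$. The spin weights have $B_\lambda=(n-1)/8$ and $D_\lambda\le2^n$.

Two dominant weights have a nonnegative scalar product, and $V_{\lambda+\lambda'}\subset V_\lambda\otimes V_{\lambda'}$. Therefore
$$B_{\lambda+\lambda'}\ge B_\lambda+B_{\lambda'},\qquad D_{\lambda+\lambda'}\le D_\lambda D_{\lambda'}.\tag{2.2}$$
In particular, $b$ is the least nonzero eigenvalue when $r$ is large.

### 2.2. Spaces of large rank

**Proposition 5.** *If $r\to\infty$, $\theta/r\to0$ and $\theta\ge c$, then $\log S(t)\le(1+o(1))\,\theta^2$.*

*Proof.* Let $m=\lfloor\sqrt{r\theta}\rfloor$. Since $t\asymp\log(n/\theta)$, we have
$$t\to\infty,\qquad m/\theta\to\infty,\qquad m/r\to0,\qquad tm/n\to0.$$
Call *short* the columns of height $i\le m$, duals included, and *long* the other generators. By (2.2), $S\le S_{\rm short}S_{\rm long}$, where each factor is the series restricted to sums of generators of one kind.

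*Long generators.* Let $2\theta\le i\le n$ and $\max(\frac12,1-\frac in)\le\gamma\le1$. Using $e^{-bt/2}\le2\theta/n$ and $(n/i)^{i/n}\le e$, we get
$$\binom Nie^{-tbi\gamma/2}\le\Bigl[2e\Bigl(\frac ni\Bigr)^{1-\gamma}\Bigl(\frac{2\theta}i\Bigr)^{\gamma}\Bigr]^i\le\Bigl(\frac{C\theta}i\Bigr)^{i/2}.$$
So $D_\lambda e^{-tB_\lambda}$ is at most $(C\theta/i)^i$ for a long column of height $i$, and at most $(C\theta/q)^{q/2}$ for $(1^q)$. For a spin weight it is at most $2^ne^{-t(n-1)/8}$. The sum of these terms over all long generators tends to $0$. By (2.2),
$$S_{\rm long}\le\prod_{\lambda\text{ long}}(1-D_\lambda e^{-tB_\lambda})^{-1}=1+o(1).$$

*Short generators.* The symmetric power $\mathrm{Sym}^i(\mathcal E_{\mathbb C})$ contains a highest weight vector of weight $\omega_i$. To see this, view $V_{\omega_1}$ as a space of matrices: general ones for groups and complex Grassmannians, symmetric ones if $\omega_1=(2)$, and skew-symmetric ones if $\omega_1=(1,1)$. In a weight basis, take the $i\times i$ minor in the corner of highest weight, or the $2i\times2i$ Pfaffian in the skew case. The same construction applies to the duals.

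A product of highest weight vectors in the integral domain $\mathrm{Sym}(\mathcal E_{\mathbb C})$ is again one. So if $\lambda$ is a sum of short columns of total height $k$, then $V_\lambda\subset\mathrm{Sym}^k(\mathcal E_{\mathbb C})$. Also $B_\lambda\ge kb(1-m/n)$, by (2.1) and (2.2). Distinct weights give non-isomorphic representations, so
$$S_{\rm short}\le\sum_{k\ge0}\binom{D+k-1}ke^{-tkb(1-m/n)}=\bigl(1-e^{-tb(1-m/n)}\bigr)^{-D}.$$
The logarithm of the right side is $(1+o(1))De^{-tb}=(1+o(1))\theta^2$. ∎

### 2.3. Grassmannians of small rank

**Proposition 6.** *On $\mathrm{Gr}(n,q,\Bbbk)$ with $n>2q$,*
$$S(t)\le\bigl(1-e^{-t(1-2q/n)}\bigr)^{-\beta nq}.\tag{2.3}$$
*If $q$ is fixed and $\sigma\to\sigma_0$, then $S(t)\to\int_He^{\sigma_0^2\Re\operatorname{tr}h}dh=\mathbb E\,\Psi_{\sigma_0}(\mathbf Z)^2$.*

*Proof.* The spherical weights are indexed by partitions $\lambda$ as follows.

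- In the real case, $\lambda$ has $q$ parts, possibly zero. They are all even, or all of the same parity if $X$ is oriented. Put $k=|\lambda|$.
- In the quaternionic case, $\lambda$ has at most $2q$ parts, equal in pairs. Put $k=|\lambda|$.
- In the complex case, the weight is $(\lambda,0,\dots,0,-\lambda^{\rm rev})$ and $\lambda$ has at most $q$ parts. Put $k=2|\lambda|$.

In all cases $B_\lambda\ge k(1-2q/n)$. The dimension $D_\lambda$ is at most $s_\lambda(1^n)$, $s_\lambda(1^{2n})$ and $s_\lambda(1^n)^2$ respectively. Cauchy's identity gives
$$\sum_{\text{length}(\lambda)\le j}s_\lambda(1^N)z^{|\lambda|}\le\sum_\lambda s_\lambda(1^N)s_\lambda(1^j)z^{|\lambda|}=(1-z)^{-Nj},$$
and (2.3) follows.

Now fix $q$. By (2.3), $S(t-1)$ is bounded. The terms with $k>k_0$ therefore contribute $O(e^{-k_0/2})$ to $S(t)$, and we may take limits term by term. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. For fixed $\lambda$ we have $B_\lambda=k+O(1/n)$. Weyl's formula gives $D_\lambda\sim f^\lambda N^{|\lambda|}/|\lambda|!$, or the square of this quantity in the complex case.

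In the real and quaternionic cases, the listed partitions are those whose $\mathrm{GL}$-module has a line of $H$-fixed vectors. By Schur–Weyl duality, the sum of $f^\lambda$ over those of size $k$ is $\int_H(\operatorname{tr}_{\mathbb C}h)^kdh$. In the complex case, the sum of $(f^\lambda)^2$ over $|\lambda|=j$ is $\int_H|\operatorname{tr}h|^{2j}dh$. Substituting $e^{-t}=\sigma^2/\beta n$ and summing gives the stated limit. Its equality with $\mathbb E\Psi_{\sigma_0}^2$ is a Gaussian integration. ∎

We shall also use the classical radial part of the Laplacian [Hel]. Let $y_1,\dots,y_q$ be the squared cosines of the principal angles with $o$. On symmetric functions of the $y_i$,
$$\frac\Delta2=\frac2{\beta n}\Bigl[\mathcal D_1-\mathcal D_2+\frac\beta2\sum_i\bigl(1-(n-2q+2)y_i\bigr)\partial_i\Bigr],\qquad \mathcal D_k=\sum_iy_i^k\partial_i^2+\beta\sum_{i\ne j}\frac{y_i^k}{y_i-y_j}\partial_i .\tag{2.4}$$
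Moreover,
$$\sum_iy_i=\frac{q^2}n\Bigl(1+\frac\phi\chi\Bigr),\qquad\text{so}\qquad\mathbb E_{\mu_t}\sum_iy_i=\frac{q^2}n+\frac{q(n-q)}ne^{-t}.\tag{2.5}$$

## 3. The discriminating function

### 3.1. Consequences of the curvature

The Ricci tensor is minus the Killing form, multiplied by $\frac14$ on groups and by $\frac12$ otherwise. It therefore equals $\kappa$ times the metric, with $\kappa=b/2+O(1/n)$. Consequently
$$e^{-\kappa s}\asymp\theta(s)/n\qquad(0\le s\le C\log n).\tag{3.1}$$
We use the following standard facts [BGL].

- **(C1)** $|\nabla P_sg|\le e^{-\kappa s/2}P_s|\nabla g|$, and $W_2(\mu_s,\eta)\le e^{-\kappa s/2}\operatorname{diam}X$. By Myers' theorem, $(\operatorname{diam}X)^2\le Cnr$.
- **(C2)** Under $\eta$ or any $\mu_s$, a $1$-Lipschitz function $g$ satisfies $\operatorname{Var}g\le1/\kappa$ and $\mathbb Ee^{a(g-\mathbb Eg)}\le e^{a^2/2\kappa}$ for all real $a$.
- **(C3)** $\|P_sg\|_p\le\|g\|_2$ whenever $e^{\kappa s}\ge p-1$.

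**Lemma 7.** *The real and imaginary parts of $\sqrt D\,\phi$ have Hessians of operator norm at most $C/r$.*

*Proof.* We have $\phi(g\cdot o)=\operatorname{tr}(A^*(g\cdot A))/\|A\|_{HS}^2$, where $g\cdot A$ is $gA$, $gAg^{-1}$ or $gAg^t$ (see [Mél, §4.1]). For Grassmannians, $A$ is the projection on $o$ minus $\frac qnI$. In the other cases $A$ is unitary. Thus $\|A\|_{op}\le1$ and $\|A\|^2_{HS}\ge r/2$.

A unit-speed geodesic has the form $ge^{sY}\cdot o$ with $\|Y\|_{HS}^2\le2/N$. Along it, the second derivative of the numerator is at most $4\|Y\|_{HS}^2$ in modulus. Since $\sqrt D\le CN$, the lemma follows. ∎

So $\gamma=|\nabla\Omega|$ is $C/r$-Lipschitz. As $\mathbb E_\eta\gamma^2=b$, fact (C2) gives $\|\gamma-\sqrt b\|_{L^2(\eta)}\le C/r$. Coupling $\mu_s$ with $\eta$ by (C1) and using (3.1), we obtain
$$\|\gamma-\sqrt b\|_{L^2(\mu_s)}\le C\Bigl(\frac1r+\sqrt{\frac{\theta(s)}r}\Bigr)\qquad(s\le C\log n).\tag{3.2}$$

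### 3.2. Gaussian behaviour

That eigenfunctions with almost constant gradient are almost Gaussian under $\eta$ is due to E. Meckes [Mec]; for traces, see [DS]. We also need a version under $\mu_t$.

**Proposition 8.** *Assume $\theta\ge c$.*

*(i) In every rank, $\operatorname{Var}_{\mu_t}\Omega\le C(1+\theta/r)$.*

*(ii) If $r\to\infty$ and $\theta/r\to0$, then $\Omega-\theta$ converges in law under $\mu_t$ to $\mathcal N(0,1)$. So does, under $\eta$, any $F\in\mathcal E$ with $\|F\|_2=1$ and $\|\operatorname{Hess}F\|_{op}\le C/r$.*

*(iii) If $\theta\to\infty$ and $\theta/r\to0$, then uniformly for $|a|\le\theta$,*
$$\log\mathbb E_\eta e^{a\Omega}\le\frac{a^2}2+o(\theta^2),\qquad\log\mathbb E_{\mu_t}e^{a\Omega}\le a\theta+\frac{a^2}2+o(\theta^2).$$

*Proof.* By Itô's formula, $\Omega(x_t)=\theta+M$, where $M$ is the final value of a continuous martingale with total bracket
$$V=\int_0^te^{-b(t-s)}\gamma(x_s)^2\,ds.$$
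Since $\theta(s)=\theta e^{b(t-s)/2}$, estimate (3.2) gives
$$\mathbb E|V-1|\le e^{-bt}+C\bigl(1/r+\sqrt{\theta/r}+\theta/r\bigr).$$
This proves (i). Under the assumptions of (ii) we get $V\to1$ in $L^1$. Writing $M$ as a Brownian motion evaluated at time $V$ gives the convergence under $\mu_t$.

For (iii), fix conjugate exponents $u,u'>1$. Hölder's inequality and the exponential martingale give
$$\mathbb Ee^{aM}\le\bigl(\mathbb Ee^{uu'a^2V/2}\bigr)^{1/u'}.$$
Put $m_s=\mathbb E\gamma(x_s)$. From $\gamma^2\le um_s^2+u'(\gamma-m_s)^2$ we get
$$V\le u\,\mathbb EV+u'V',\qquad V'=\int_0^te^{-b(t-s)}(\gamma(x_s)-m_s)^2ds.$$
By (C2) and Jensen's inequality in $s$, we have $\mathbb Ee^{cr^2V'}\le2$. As $a=o(r)$, it follows that $\log\mathbb Ee^{aM}\le u^2a^2\,\mathbb EV/2+\log2$ for large $n$. Now let $u\downarrow1$.

The statements under $\eta$ are proved in the same way, with the stationary process on $(-\infty,t]$ and the bound $\||\nabla F|-\sqrt b\|_{L^2(\eta)}\le C/r$. ∎

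## 4. Estimates at and after the cut-off time

### 4.1. A second moment criterion

The next lemma follows the principle of small subgraph conditioning [Jan]: a statistic that accounts for the whole second moment of a density determines that density.

**Lemma 9.** *Let $p_n$ be densities on probability spaces with measures $\eta_n$, and let $\zeta_n$ be $\mathbb R^k$-valued functions on them. Let $Z$ be a standard Gaussian vector and $\Psi$ a continuous density with respect to its law. Assume that*

- *$\zeta_n$ converges in law to $Z$ under $\eta_n$, and to the law with density $\Psi$ under $p_n\eta_n$;*
- *$\limsup\|p_n\|_2^2\le\mathbb E\Psi(Z)^2<\infty$.*

*Then for every bounded continuous $g$,*
$$\limsup\|p_n-g(\zeta_n)\|_2\le\|\Psi(Z)-g(Z)\|_2.\tag{4.1}$$
*In particular $p_n-\Psi(\zeta_n)\to0$ in probability.*

*Proof.* Expand the square. The two terms containing $g$ converge, by the two convergences in law. This gives (4.1). For the last assertion, take $g=\min(\Psi,L)$ and let $L\to\infty$. ∎

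### 4.2. Spaces of large rank

*Proof of Theorem 1(b).* Propositions 5 and 8 give the hypotheses of Lemma 9, with $\zeta_n=\Omega$ and $\Psi(z)=e^{\theta_0z-\theta_0^2/2}$. So $p_t$ converges in law under $\eta$ to $\Psi(Z)$.

Proposition 5 bounds $S(t-s)$ for each fixed $s$. By (C3), $p_t$ is then bounded in every $L^p$ with $p<\infty$. Uniform integrability gives the convergence of $\|p_t-1\|_p$ and of the entropy. Finally $\frac12\mathbb E|\Psi(Z)-1|=\operatorname{erf}(\theta_0/2\sqrt2)$ and $\mathbb E[\Psi\log\Psi]=\theta_0^2/2$. ∎

*Proof of Theorem 1(a).* The orthogonal projection of $p_t$ on $\mathcal E$ is $\theta\Omega$. Hence
$$\theta^{-2}\|p_t-1-\theta\Omega\|_2^2=\theta^{-2}\bigl(S(t)-1-\theta^2\bigr).$$
The right side is a positive combination of functions $e^{-t(B_\lambda-b)}$ with $B_\lambda\ge b$, so it is nonincreasing in $t$. By Proposition 5, its upper limit is at most $\theta_0^{-2}(e^{\theta_0^2}-1-\theta_0^2)$ for every $\theta_0>0$. It therefore tends to $0$.

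Thus $(p_t-1)/\theta-\Omega\to0$ in $L^2$. Since $\mathbb E_\eta|\Omega|\to\sqrt{2/\pi}$, we get $d_{\rm TV}\sim\theta/\sqrt{2\pi}$.

For the entropy, $(1+v)\log(1+v)-v$ lies between $0$ and $v^2$, and is equivalent to $v^2/2$ at $0$. The functions $\Omega^2$ are uniformly integrable, since $\Omega$ converges in law together with its second moment. Hence $\mathrm{Ent}(\mu_t|\eta)\sim\theta^2/2$. ∎

*Proof of Corollary 3.* The density on $X/\Gamma$ lifts to the average of the $\Gamma$-translates of $p_t$. Put $\zeta=\sqrt D\phi$. Each translate is approximated in $L^2$ by $g(\Re(z\zeta))$ for some $z$ with $z^\ell=1$, with the same error (4.1). This error can only decrease under averaging.

If $\phi$ is real, then $\ell\le2$ and $\zeta=\Omega$. Otherwise $\Re\zeta$ and $\Im\zeta$ are orthonormal, and Lemma 7 and Proposition 8(ii), applied to their linear combinations, show that $\zeta$ converges in law to $Z$. Letting $g$ increase to $\Psi$ gives the result. ∎

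### 4.3. Grassmannians of fixed rank

*Proof of Theorem 2(a).* Let $(g_t)$ be the Brownian motion on $G$, and let $A(g)$ be the upper left $q\times q$ block of $g$. Take a $q\times q$ matrix $T$ with $\|T\|_{HS}=1$, extended by zeros. The function $L_T(g)=\sqrt{\beta n}\,\Re\operatorname{tr}(T^*g)$ is an eigenfunction of $-\Delta$ on $G$, with eigenvalue $1+O(1/n)$.

Projecting $g^*T$ on the Lie algebra gives
$$|\nabla L_T|^2=1-\Re\operatorname{tr}\bigl((T^*A)^2\bigr)+O(1/n)=1+O\bigl(\|A\|_{HS}^2+1/n\bigr).$$
By (2.5), $\mathbb E\|A(g_s)\|_{HS}^2\le qe^{-s}+q^2/n$. So the bracket in the proof of Proposition 8, computed for $L_T$, tends to $1$. By the Cramér–Wold device, $\sqrt{\beta n}A(g_t)$ converges in law to $\mathbf Z+\sigma_0I$. Under Haar measure the same argument gives the limit $\mathbf Z$.

The lift of $p_t$ to $G$ is the density of $g_tk$, with $k$ uniform in $K$ and independent of $g_t$. We have $A(g_tk)=A(g_t)h$ with $h$ uniform in $H$. The law of $(\mathbf Z+\sigma_0I)h$ has density $\Psi_{\sigma_0}$ with respect to that of $\mathbf Z$. By Proposition 6, Lemma 9 applies on $G$ with $\zeta_n=\sqrt{\beta n}A$. Uniform integrability follows from (2.3) and (C3). ∎

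## 5. Estimates before the cut-off time

Before the cut-off, $S(t)$ is dominated by the region $\Omega\approx2\theta$, whereas $1-d_{\rm TV}$ is governed by the region $\Omega\approx\theta/2$. We pass from one to the other using the near-convexity of $f=\log p_t$.

### 5.1. Near-convexity of the logarithm of the density

Hamilton's matrix Harnack inequality [Ham] applies to compact manifolds with parallel Ricci tensor and nonnegative sectional curvature. It states that a positive solution of $\partial_tv=\frac12\Delta v$ on $(0,\infty)$ satisfies $\operatorname{Hess}\log v\ge-1/t$. Our spaces satisfy these assumptions, so
$$\operatorname{Hess}f\ge-1/t.\tag{5.1}$$

We also need
$$\|\nabla f\|_\infty\le C\sqrt{r\theta}\qquad(1\le t\le C\log n).\tag{5.2}$$
Indeed, the Li–Yau Harnack inequality [LY] gives
$$\max p_1\le\max p_{1/2}\le2^{\dim X/2}e^{(\operatorname{diam}X)^2}\min p_1.$$
So the oscillation of $\log p_1$ is at most $Cnr$. By (5.1) at time $1$, the function $\log p_1$ increases by at least $\frac12|\nabla\log p_1(x)|^2$ between $x$ and $\exp_x(\nabla\log p_1(x))$. Thus $|\nabla\log p_1|\le C\sqrt{nr}$, and (5.2) follows from (C1) and (3.1).

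### 5.2. An entropy lemma

Write $h_0=\mathrm{Ent}(\mu_t|\eta)=\mathbb E_{\mu_t}f$.

**Lemma 10.** *Let $\tau\to\infty$, and assume the following.*

1. *$\log S(t)\le\tau+o(\tau)$.*
2. *Some function $u$ satisfies, for $|a|\le\sqrt\tau$,*
$$\log\mathbb E_\eta e^{au}\le a^2/2+o(\tau),\qquad\log\mathbb E_{\mu_t}e^{au}\le a\sqrt\tau+a^2/2+o(\tau).$$
3. *For $z\in\{\frac12,2\}$, some probability measure $\nu_z$ satisfies*
$$\mathrm{Ent}(\nu_z|\eta)\le h_0+(z^2-1)\tau/2+o(\tau),\qquad\mathbb E_{\nu_z}f\ge h_0+(z-1)\tau-o(\tau).$$

*Then $h_0\sim\tau/2$ and $1-d_{\rm TV}(\mu_t,\eta)=e^{-\tau/8+o(\tau)}$.*

*Proof.* For fixed $v\in(0,1)$, Hölder's inequality and assumption 2 give
$$\mathbb E_\eta p_t^v\le\bigl(\mathbb E_{\mu_t}e^{-(1-v)\sqrt\tau u}\bigr)^v\bigl(\mathbb E_\eta e^{v\sqrt\tau u}\bigr)^{1-v}\le e^{-v(1-v)\tau/2+o(\tau)}.\tag{5.3}$$
Since $1-d_{\rm TV}=\mathbb E_\eta\min(p_t,1)\le\mathbb E_\eta p_t^{1/2}$, this proves the upper bound on $1-d_{\rm TV}$. Jensen's inequality gives $\mathbb E_\eta p_t^v\ge e^{-(1-v)h_0}$. Letting $v\uparrow1$, we obtain $h_0\ge\tau/2-o(\tau)$.

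We now use three times the inequality
$$\mathbb E_\nu g\le\mathrm{Ent}(\nu|\eta)+\log\mathbb E_\eta e^g.$$
First take $\nu=\nu_2$ and $g=2f$. We get $2h_0+2\tau\le h_0+\frac32\tau+\tau+o(\tau)$, so $h_0\sim\tau/2$.

Next take $\nu=\nu_{1/2}$, which now satisfies $\mathrm{Ent}(\nu|\eta)\le\tau/8+o(\tau)$ and $\mathbb E_\nu f\ge-o(\tau)$. Take $g=f/2+\delta|f|$ with $0<\delta<\frac12$. Then $e^g\le p_t^{1/2+\delta}+p_t^{1/2-\delta}$, and (5.3) yields $\delta\,\mathbb E_\nu|f|\le\delta^2\tau/2+o(\tau)$. As $\delta$ is arbitrary, $\mathbb E_\nu|f|=o(\tau)$.

Finally, with the same $\nu$ and $g=-|f|$,
$$\log(1-d_{\rm TV})\ge\log\mathbb E_\eta e^{-|f|}\ge-\mathbb E_\nu|f|-\mathrm{Ent}(\nu|\eta)\ge-\tau/8-o(\tau).\qquad∎$$

The measures $\nu_z$ will be images of $\mu_t$ under the flow $\Phi_a$ of a vector field $\xi$. Put
$$h(a)=\mathrm{Ent}\bigl((\Phi_a)_*\mu_t\,|\,\eta\bigr),\qquad F(a)=\mathbb E_{\mu_t}[f\circ\Phi_a],$$
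so that $h(0)=F(0)=h_0$. The change of variables formula, an integration by parts and (5.1) give
$$h'(a)=-\mathbb E_{\mu_t}[(\operatorname{div}\xi)\circ\Phi_a],\qquad F'(0)=-\mathbb E_{\mu_t}\operatorname{div}\xi,\tag{5.4}$$
$$F''(a)\ge\mathbb E_{\mu_t}\bigl[\bigl(-|\xi|^2/t+\langle\nabla f,\nabla_\xi\xi\rangle\bigr)\circ\Phi_a\bigr].\tag{5.5}$$

### 5.3. Proof of Theorem 1(c)

Here $t\to\infty$. Take $\tau=\theta^2$ and $u=\Omega$. Assumptions 1 and 2 are Propositions 5 and 8(iii).

Let $\xi=\nabla\Omega/b$, so that $\operatorname{div}\xi=-\Omega$, and let $|a|\le\theta$. By Lemma 7, $\gamma\circ\Phi_a=\gamma\,e^{O(|a|/r)}$. With (3.2), this gives $\mathbb E_{\mu_t}[\gamma^2\circ\Phi_a]=b+o(1)$ uniformly in $a$. By (5.4),
$$h'(0)=F'(0)=\theta,\qquad h''(a)=b^{-1}\mathbb E_{\mu_t}[\gamma^2\circ\Phi_a]=1+o(1).$$
Lemma 7 also gives $|\nabla_\xi\xi|\le C\gamma/r$. By (5.2) and (5.5),
$$F''(a)\ge-C\bigl(1/t+\sqrt{\theta/r}\bigr)=-o(1).$$
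Therefore
$$h(a)=h_0+\theta a+a^2/2+o(\theta^2),\qquad F(a)\ge h_0+\theta a-o(\theta^2).$$
Taking $a=(z-1)\theta$ verifies assumption 3. Lemma 10 gives (c) and the entropy estimate. The first formula of Theorem 1 follows from (a), (b) and (c) by extracting subsequences. ∎

### 5.4. Proof of Theorem 2(b)

Take $\tau=q\sigma^2=\beta nqe^{-t}\asymp q\theta$. The hypotheses imply $q/n=o(e^{-t})$, hence $tq/n\to0$ and $q^2=o(\tau)$. Assumption 1 follows from (2.3).

Let $U=\beta n\sum y_i$, $u=\sqrt U$ and $\xi=\frac12\nabla U$. From (2.4),
$$|\xi|^2=\beta n\sum y_i(1-y_i),\qquad\operatorname{div}\xi=\beta q^2-U,\qquad|\nabla_\xi\xi-\xi|^2=4\beta n\sum y_i^3(1-y_i).$$
In particular $u$ is $1$-Lipschitz. By (2.5), $\mathbb E_\eta U=\beta q^2=o(\tau)$ and $\mathbb E_{\mu_t}U\sim\tau$. Since $\kappa\to1$, fact (C2) gives $\mathbb E_{\mu_t}u\sim\sqrt\tau$ and then assumption 2.

Again by (2.4), for large $n$,
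$$\frac\Delta2\sum y_i^2\le-\frac32\sum y_i^2+\frac{Cq}n\sum y_i.$$
For $s\le t$ we have $\mathbb E_{\mu_s}\sum y_i\le2qe^{-s}$. Gronwall's lemma then gives
$$n\,\mathbb E_{\mu_t}\sum y_i^2\le nqe^{-3t/2}+Cq^2e^{-t}=o(\tau).$$

The flow of $\xi$ solves $y_i'=2y_i(1-y_i)$. For $|a|\le1$, it sends $y_i$ to $e^{2a}y_i+O(y_i^2)$. So (5.4) gives $h'(a)=e^{2a}\tau+o(\tau)$ and $F'(0)=\tau+o(\tau)$.

In (5.5), write $\nabla_\xi\xi=\xi+(\nabla_\xi\xi-\xi)$ and use $\|\nabla f\|_\infty\le C\sqrt\tau$. This gives $F''\ge F'-o(\tau)$. Integrating, for both signs of $a$,
$$h(a)=h_0+(e^{2a}-1)\tau/2+o(\tau),\qquad F(a)\ge h_0+(e^a-1)\tau-o(\tau).$$
Assumption 3 holds with $e^a=z$, and Lemma 10 concludes. ∎

## 6. Uniform and separation distances

### 6.1. Uniform approximation of the density

*Proof of Theorem 4(a).* The hypothesis says that $\theta(t/2)^2\to s$. It suffices to consider points $x=x_n$ with $\Re\phi(x)\to\varrho$.

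Let $\Omega_x$ be the translate of $\Omega$ centred at $x$. Then $\mathbb E_\eta[\Omega\,\Omega_x]=\Re\phi(x)$. Proposition 8(ii), applied to linear combinations, shows that $(\Omega,\Omega_x)$ converges in law to a pair $(Z,Z')$ of standard Gaussians with correlation $\varrho$.

Now $p_t(x)$ is the scalar product of $p_{t/2}$ with its translate centred at $x$. Apply (4.1) to both factors, with $\Psi(z)=e^{\sqrt sz-s/2}$, and let $g$ increase to $\Psi$. We obtain
$$p_t(x)\to\mathbb E[\Psi(Z)\Psi(Z')]=e^{s\varrho}.\qquad∎$$

For Grassmannians, $\min\phi=-\chi$ by (2.5). In the other families $\min\Re\phi\to-1$, because a suitable diagonal matrix $g$ satisfies $\|g\cdot A+A\|_{HS}=o(\|A\|_{HS})$, with $A$ as in Lemma 7. So (a) implies Theorem 4(b) along any subsequence on which $\chi$ is bounded below. It remains to treat Grassmannians with $q=o(n)$.

### 6.2. A death process on partitions

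The construction below is a multivariate form of the duality between the Wright–Fisher diffusion and Kingman's coalescent [GS]. A related dual process on partitions appears in [Zho], and the link between separation and absorption times goes back to [DF].

Let $J_\lambda(y_1,\dots,y_q)$ be the Jack polynomials with parameter $2/\beta$. We use three known properties [Mac, Chapter VI], [Las], [BF].

- $J_\lambda$ is homogeneous of degree $|\lambda|$, with nonnegative coefficients. Also $J_{(1)}\propto\sum y_i$ and $J_{(m^q)}\propto\prod y_i^m$.
- $\mathcal D_2J_\lambda=e_\lambda J_\lambda$, where $e_\lambda=\sum_i\lambda_i(\lambda_i-1+\beta(q-i))$.
- With $\partial=\sum\partial_i$, the polynomial $\partial J_\lambda$ is a nonnegative combination of the $J_{\lambda'}$, where $\lambda'$ is $\lambda$ with one box removed.

Since $\mathcal D_1=\frac12[\partial,\mathcal D_2]$ and $e_\lambda\ge e_{\lambda'}$, the last property also holds for $\mathcal D_1J_\lambda$. Normalize the $J_\lambda$ to be probability densities for $\eta$. Then (2.4) gives
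$$\frac\Delta2J_\lambda=-R_\lambda J_\lambda+\sum_{\lambda'}R_{\lambda\lambda'}J_{\lambda'},\qquad R_{\lambda\lambda'}\ge0,\qquad R_\lambda=|\lambda|+\frac2n\sum_i\lambda_i\Bigl(\frac{\lambda_i-1}\beta-(i-1)\Bigr).\tag{6.1}$$
Integrating against $\eta$ shows that $\sum_{\lambda'}R_{\lambda\lambda'}=R_\lambda$. Hence $P_tJ_\lambda=\mathbb E_\lambda[J_{\Lambda_t}]$, where $(\Lambda_t)$ is the Markov chain that removes boxes at the rates $R_{\lambda\lambda'}$.

All the $J_\lambda$ are nonnegative, and $J_\varnothing=1$. The others vanish at the subspaces orthogonal to $o$. Therefore
$$\min P_tJ_\lambda=\mathbb P_\lambda(\Lambda_t=\varnothing).\tag{6.2}$$
On a non-oriented Grassmannian, $\prod y_i$ attains its maximum only at $o$. So for fixed $n$ and $t>0$, the functions $P_tJ_{(m^q)}$ converge uniformly to $p_t$ as $m\to\infty$.

### 6.3. Proof of Theorem 4(b) when $q=o(n)$

For $|\lambda|=k$, formula (6.1) gives
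$$|R_\lambda-k|\le2k(k-1)/n,\qquad R_\lambda\ge k(1-2q/n).\tag{6.3}$$

Put $w(\lambda)=\mathbb E_\eta[\Omega J_\lambda]$. By (2.5), $J_{(1)}=1+\phi/\chi$, so $w_1:=w((1))=1/(\chi\sqrt D)$. Integrate (6.1) against $\Omega$ and use $\frac\Delta2\Omega=-\Omega$. For $k\ge2$,
$$w(\lambda)=\frac{R_\lambda}{R_\lambda-1}\sum_{\lambda'}\frac{R_{\lambda\lambda'}}{R_\lambda}\,w(\lambda').$$
By (6.3), the prefactor always exceeds $1$, and it equals $\frac k{k-1}(1+O(1/n))$ when $k\le n/4$. By induction,
$$w(\lambda)=k\,w_1e^{O(k/n)}\quad(k\le n/4),\qquad w(\lambda)\ge c\,n\,w_1\quad(k>n/4).\tag{6.4}$$

Choose $t_1$ so that $\theta_1=\theta(t_1)=\sqrt{n/q}$, and put $k_1=\theta_1/w_1=\chi De^{-t_1}$. Then $k_1\asymp\sqrt{nq}$, so $k_1\to\infty$ and $k_1=o(n)$. Also
$$t-t_1=\log k_1-\log s+o(1).$$
Start the chain at $(m^q)$, with $m$ so large that $P_{t'}J_{(m^q)}$ is uniformly within $n^{-3}$ of $p_{t'}$ for $t'=t_1$ and $t'=t$.

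Under the mixture $\mathbb E[J_{\Lambda_{t_1}}]\,\eta$, the conditional mean of $\Omega$ given $\Lambda_{t_1}$ is $w(\Lambda_{t_1})$. This random variable therefore has mean $\theta_1+o(1)$. By Proposition 8(i), its variance is at most $C(1+\theta_1/q)=o(\theta_1^2)$. Together with (6.4), this shows that $|\Lambda_{t_1}|/k_1\to1$ in probability.

From a partition of size $k=o(n)$, the absorption time is $\sum_{j\le k}E_j/R^{(j)}$. Here the $E_j$ are independent standard exponential variables, and $R^{(j)}$ is the total rate at the visited partition of size $j$. By (6.3), $|1/R^{(j)}-1/j|\le C/n$. So the absorption time differs from $\sum_{j\le k}E_j/j$ by $O(k/n)$ in $L^1$. This last sum has the law of the maximum of $k$ standard exponential variables. The Markov property at time $t_1$ now gives
$$\mathbb P(\Lambda_t=\varnothing)=\bigl(1-e^{-(t-t_1)}\bigr)^{k_1}+o(1)\longrightarrow e^{-s}.$$
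By (6.2), $\min p_t\to e^{-s}$. ∎
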